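\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,url}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\origin}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\peri}{peri}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{A growth law for coalescing planar partitions,\\
and an integral test for the appearance\\ of infinite regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tile the plane, and let adjacent regions merge at rate $\phi(\sigma)$. Here $\phi$ is nondecreasing, and $\sigma$ measures the size of the pair through areas, perimeters, diameters or the length of the common boundary. Aldous, Ong and Zhou asked which rates produce an infinite region in finite time. We prove that this happens if $\int^\infty du/(u\phi(u))$ converges, and that it does not if the integral diverges and $\phi(u)=u^{o(1)}$. So rate $(\log\sigma)^\beta$ produces an infinite region exactly when $\beta>1$, and the critical scaling exponent for monotone kernels is $0$, in place of the mean-field value $1$. For slowly growing $\phi$ we also find the time a region needs to reach diameter $s$: up to constant factors it is $\int_1^s du/(u\phi(u))$. The proofs combine multiscale arguments with a moment inequality obtained from circle packing.
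\end{abstract}

\section{Introduction}
\label{sec:int}

In studying nearest-neighbor coloring of Poisson points, Aldous \cite{aldous} found a process of planar partitions whose regions merge in pairs forever, without any of them becoming infinite. The clusters of bond percolation also merge in pairs, but there an infinite cluster forms in finite time. This paper is about what decides between these two behaviors.

The natural setting is the \emph{empire process} of Aldous, Ong and Zhou \cite{AOZ}. Begin with a tiling of the plane, say by squares, call the tiles empires, and let the partition coarsen by the rule
\begin{quote}
two empires $A$ and $B$ with a common boundary are replaced by $A\cup B$ at rate $\lambda(A,B)$.
\end{quote}
The process is called \emph{hegemonic} if an infinite empire appears in finite time. Bond percolation is the case where $\lambda(A,B)$ is the length $L(A,B)$ of the common boundary.

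\medskip
How fast must the rates grow to cause hegemony? Suppose empires of size about $u$ merge at rate about $\phi(u)$. If every empire had a bounded number of neighbors, all of about its own size, then size would double in time about $1/\phi(u)$. It would therefore follow the equation
\begin{equation}
du/dt=u\,\phi(u),
\label{ode}
\end{equation}
whose solution explodes if and only if $\int^\infty du/(u\phi(u))<\infty$.

The premise of this calculation is unjustified. Empires of very different sizes can coexist, a large empire can have a huge number of neighbors, and two large empires can touch along a very short boundary. Nor is there a general monotonicity in $\lambda$ that would allow comparison with a simpler model. Our purpose is to prove that (\ref{ode}) nevertheless gives the right answer, both for whether hegemony occurs (Theorem \ref{T:test}) and for the time needed to reach each size (Theorem \ref{T:growth}).

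\subsection{Notation and statement of results}
\label{sec:outline}

The initial state is any edge-to-edge tiling of $\Reals^2$ by closed convex polygons, called \emph{cells}, whose diameters are at most $1$ and whose areas and edge lengths are bounded away from zero. The regular tilings by triangles, squares and hexagons are examples. We can fix $b\ge 1$ such that
\begin{itemize}
\item each edge has length at least $1/b$, and each cell has area at least $1/b$ and at most $b$ edges;
\item a disc of radius $\rho\ge1$ meets at most $b\rho^2$ cells, at most $b\rho^2$ edges and at most $b\rho^2$ vertices.
\end{itemize}
Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $b$. We write $\disc(z,\rho)$ for the closed disc, and we take the origin $\origin$ to be interior to a cell.

An \emph{empire} is a union of cells connected through shared edges. The \emph{interface} of two empires is the set of edges they share. Its total length is $L(A,B)$, and $A,B$ are \emph{adjacent} if $L(A,B)>0$. An interface need not be connected. The rate $\lambda(A,B)\in[0,\infty)$ is an arbitrary symmetric function of adjacent finite empires.

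On the cells meeting $\disc(\origin,N)$ the merging rule defines a finite Markov chain, the \emph{$N$-process}. We record it by the times $\tau_e\in[0,\infty]$ at which the two cells of each edge $e$ first belong to one empire. An \emph{empire process on the plane} is any subsequential limit in distribution of $(\tau_e)$ as $N\to\infty$. Limits exist by compactness, and our results hold for all of them. The empires at time $t$ are obtained by gluing cells along the edges with $\tau_e\le t$. Define
\begin{align*}
T(s)&=\inf\{t:\ \text{the empire containing $\origin$ has diameter}>s\},\qquad s\ge1,\\
H&=\inf\{t:\ \text{some empire is infinite}\}.
\end{align*}

Call $\sigma(A,B)$ a \emph{size functional} if, for some $m\ge1$ and all adjacent $A,B$,
\begin{equation}
m^{-1}L(A,B)^{1/m}\ \le\ \sigma(A,B)\ \le\ m\,(1+\area(A\cup B))^m .
\label{size}
\end{equation}
This is a weak requirement. It holds for $L(A,B)$ itself, and for the minimum, maximum, sum or product of the two areas, the two perimeters or the two diameters.

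\begin{Theorem}
\label{T:test}
Let $\sigma$ be a size functional and let $\phi:(0,\infty)\to(0,\infty)$ be nondecreasing.\\
(a) Suppose $\lambda\ge\phi(\sigma)$ and $\int_1^\infty \frac{du}{u\phi(u)}<\infty$. Then there is a non-random finite time at which a.s.\ an infinite empire exists.\\
(b) Suppose $\lambda\le\phi(\sigma)$ and $\int_1^\infty \frac{du}{u\phi(u)}=\infty$, and that $\phi(u)=u^{o(1)}$ as $u\to\infty$. Then a.s.\ all empires are finite at all times.
\end{Theorem}

The condition $\phi(u)=u^{o(1)}$ excludes only functions which alternate between rapid growth and extremely long plateaus. Section \ref{sec:jumps} explains why some such condition is needed.

The test is a consequence of the following growth law. Given a nondecreasing $\phi:[1,\infty)\to(0,\infty)$, set $\phi(u)=\phi(1)$ for $0\le u<1$ and define
\[
I(s)=\frac1{\phi(1)}+\int_1^s\frac{du}{u\,\phi(u)},\qquad 1\le s\le\infty .
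\]

\begin{Theorem}
\label{T:growth}
The following hold with constants that do not depend on $\phi$ or $\lambda$.\\
(a) Suppose
\begin{equation}
\lambda(A,B)\ge\phi(L(A,B))\quad\text{for all adjacent } A,B .
\label{lower}
\end{equation}
Then $H\le C\,I(\infty)$ a.s., and
\[
\Pr\big(T(s)>C\,a\,I(s)\big)\le e^{-a},\qquad s\ge1,\ a\ge12 .
\]
(b) Suppose $\phi(u)\le\phi(1)\,u^{1/50}$ for $u\ge1$, and
\begin{equation}
\lambda(A,B)\le\phi(\area(A\cup B))\quad\text{for all adjacent } A,B .
\label{upper}
\end{equation}
Then $H\ge c\,I(\infty)$ a.s., and
\[
\Pr\big(T(s)<c\,I(s)\big)\le Cs^{-6},\qquad s\ge1 .
\]
\end{Theorem}

\begin{Corollary}
\label{C:examples}
Fix a size functional $\sigma$. Constants here may also depend on $m$ in (\ref{size}), and in (ii) on $\beta$.\\
(i) The rate $\lambda=\sigma^\alpha$ is hegemonic if and only if $\alpha>0$. For all small $\alpha>0$ we have $c/\alpha\le H\le C/\alpha$ a.s.\\
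(ii) The rate $\lambda=(\log(e+\sigma))^\beta$ is hegemonic if and only if $\beta>1$. As $s\to\infty$, the order in probability of $T(s)$ is $(\log s)^{1-\beta}$ for $0\le\beta<1$, and $\log\log s$ for $\beta=1$.\\
(iii) Let $\lambda(A,B)=\kappa(\area A,\area B)$, where $\kappa$ is positive, symmetric, monotone and homogeneous of degree $\gamma$. Then the process is hegemonic if and only if $\gamma>0$.
\end{Corollary}

Here is an outline. Section \ref{sec:fast} proves the upper bound on $T(s)$. We call an edge bad if the interface containing it neither disappears nor lengthens on a prescribed schedule, and we show that bad edges rarely surround the origin. The difficulty is that one interface may contribute bad edges at widely scattered places. A matching argument deals with this.

The lower bound is where planarity of the adjacency graph of empires matters. Section \ref{sec:step} shows that if all rates are at most $1$, then over a short fixed time certain sums of high powers of the widths of empires grow in mean by at most a constant factor, whatever the configuration. Section \ref{sec:main} applies this to a sequence of truncated processes. Each is run at its own speed, and each controls the rare large empires missed by the previous one.

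\subsection{Background and related models}
\label{sec:background}

Two sufficient conditions are proved in \cite{AOZ}. The process is hegemonic if $\lambda\ge cL$, by coupling with bond percolation. It is not hegemonic if $\sum_B\lambda(A,B)\peri(B)\le C\peri(A)$, a condition which forces $\lambda$ to be bounded. Those authors point out that their coupling cannot handle rates of smaller order than $L$, and the problem of closing the gap appears in Aldous's list \cite{OP}. Theorem \ref{T:test} lowers the first threshold from $L$ to $(\log L)^{1+\eps}$, and shows that $\eps$ cannot be $0$.

The same paper raises the possibility of a critical scaling exponent. It would be the analog of the exponent $1$ which separates gelling from non-gelling kernels in mean-field coagulation \cite{survey}. Corollary \ref{C:examples}(iii) identifies it for monotone kernels. The constant rate, for which a heuristic contour argument in \cite{AOZ} predicted hegemony, falls on the divergent side of the test. It is also presumed there that hegemony has probability $0$ or $1$ and does not depend on the initial tiling. Both presumptions are confirmed for the rates and tilings covered by Theorem \ref{T:test}.

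Work on the coloring model of \cite{aldous} has concentrated on the boundaries of its regions; see Preater \cite{preater} and Basdevant, Blanc, Curien and Singh \cite{BBCS}. Other spatial models in which merging depends on size include cumulative merging \cite{MS} and aggregation of moving clusters \cite{BPSS}. Their mechanisms differ from ours.

Several of our ingredients have earlier sources. The ``capitals'' of section \ref{sec:capitals} imitate the description in \cite{aldous} of a merger as the deletion of a point. Peled \cite{peled} proved that site percolation on circle packings is subcritical below a universal density, and applied this to planar graphs of unbounded degree. Lemma \ref{L:cross} is a form of his estimate, which we prove by a recursion of the kind used by Gou\'er\'e \cite{gouere}. Lemma \ref{L:path} is a weighted form of the standard relation between tree-depth and path length \cite{NO}. Renormalization along rapidly growing scales is a standard technique in percolation. The only substantial results we quote are Hall's marriage theorem and Koebe's circle packing theorem.

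\section{An upper bound on growth times}
\label{sec:fast}

The goal of this section is the following finite-volume statement.

\begin{Proposition}
\label{P:fast}
There is a constant $C_1=C_1(b)$ such that, under (\ref{lower}), the $N$-process has these properties for every $s\ge1$.\\
(i) If $a\ge12$ and $N\ge s$ then $\Pr(T(s)>C_1aI(s))\le e^{-a}$.\\
(ii) For each $\eta>0$ there is $\rho=\rho(\eta,b)$ such that, if $N\ge\rho+s$, then with probability at least $1-\eta$ some empire meeting $\disc(\origin,\rho)$ has diameter $>s$ at time $12C_1I(s)$.
\end{Proposition}

\subsection{Sparse sets}
\label{sec:sparse}

The empire process has no evident independence properties, and we use the following substitute. Say that a random set $Y$ of vertices of the tiling is \emph{$(\eps,D)$-sparse} if
\[
\Pr(S\subseteq Y)\le\eps^{|S|}
\]
for every finite set $S$ of vertices whose mutual distances exceed $D$. The property is preserved if we increase $\eps$ or $D$, or shrink $Y$.

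\begin{Lemma}
\label{L:sparse}
Let $\eps\le1$.\\
(i) The union of two $(\eps,D)$-sparse sets is $(2\sqrt\eps,D)$-sparse, whatever their joint distribution.\\
(ii) Let $Y$ be $(\eps,D)$-sparse and let $\rho\ge1$. The set of vertices $x$ such that $\disc(x,\rho)$ contains $n$ points of $Y$ at mutual distances $>D$ is $((b\rho^2\eps)^n,D+2\rho)$-sparse.
\end{Lemma}

\begin{proof}
(i) There are $2^{|S|}$ ways to assign the points of $S$ to the two sets, and in each way one set receives at least half the points.

(ii) There are at most $(b\rho^2)^{n|S|}$ ways to choose the $n$ points near every $x\in S$. The $n|S|$ points so chosen have mutual distances $>D$.
\end{proof}

Throughout the paper we use the scales
\[
R_k=R_0^{\,2^k},\qquad k\ge0 .
\]
Here $R_0$ is a large constant depending only on $b$. We use without comment that, for $R\ge R_0$, constants and logarithms are dominated by the fixed positive powers of $R$ that occur.

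For a set $Y$ of vertices, let $Y^{[R]}$ be the set of vertices $x$ such that $\disc(x,2R)$ contains a path of edges which has diameter at least $R^{2/3}$ and has all its vertices in $Y$.

\begin{Lemma}
\label{L:renorm}
Let $a\ge12$ and $k\ge1$. If $Y$ is $(R_{k-1}^{-a},R_{k-1}^{6/5})$-sparse, then $Y^{[R_k]}$ is $(R_k^{-3a},5R_k)$-sparse.
\end{Lemma}

\begin{proof}
Put $R=R_k$, so that $Y$ is $(R^{-a/2},R^{3/5})$-sparse. Edges have length at most $1$, so a path of diameter at least $R^{2/3}$ has $12$ vertices at mutual distances $>R^{3/5}$. Apply Lemma \ref{L:sparse}(ii) with $n=12$ and $\rho=2R$, noting that $4bR^{2-a/2}\le R^{3-a/2}\le R^{-a/4}$.
\end{proof}

\subsection{Edges that fall behind schedule}
\label{sec:bad}

Assume (\ref{lower}), fix $a\ge12$, and consider the $N$-process. Define lengths and times by $\ell_0=t_0=0$ and
\[
\ell_{k+1}=R_k^{1/4},\qquad t_{k+1}=t_k+\frac{4a\log R_k}{\phi(\ell_k)} .
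\]
An edge between two cells of the process \emph{survives} as long as those cells are in different empires. While it survives it lies in an interface, and this interface can only grow. Call the edge \emph{$k$-bad} if
\begin{quote}
it survives at time $t_{k+1}$, and its interface has length $\ge\ell_k$ at time $t_k$ but length $<\ell_{k+1}$ at time $t_{k+1}$.
\end{quote}
Call it \emph{bad} if it is $k$-bad for some $k$, and refer to $k$ as its level. By induction on $n$,
\begin{equation}
\begin{array}{c}
\text{an edge which is not bad, and survives at time $t_n$,}\\
\text{then lies in an interface of length at least $\ell_n$.}
\end{array}
\label{good}
\end{equation}

For fixed edges $e_1,\dots,e_n$ we have
\begin{equation}
\Pr(\text{all $e_i$ are $k$-bad, and are in distinct interfaces at $t_{k+1}$})\le R_k^{-4an}.
\label{distinct}
\end{equation}
Indeed, on this event the chain spends all of $[t_k,t_{k+1}]$ in the set of configurations where the $e_i$ lie in $n$ distinct interfaces of length at least $\ell_k$. From any such configuration it leaves that set at rate at least $n\phi(\ell_k)$.

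Distant edges may share an interface, so (\ref{distinct}) does not say that $k$-bad edges are sparse. But the places where they are numerous are sparse. Let $W_k$ be the set of vertices $x$ such that $\disc(x,2R_k)$ contains at least $b\ell_{k+1}$ edges that are $k$-bad.

\begin{Lemma}
\label{L:hall}
$W_k$ is $(R_k^{-3a},5R_k)$-sparse.
\end{Lemma}

\begin{proof}
Suppose $x_1,\dots,x_n\in W_k$ have mutual distances $>5R_k$, so that their discs are disjoint. An interface at time $t_{k+1}$ which contains a $k$-bad edge has fewer than $b\ell_{k+1}$ edges. So the $k$-bad edges in any $j$ of the discs belong to at least $j$ interfaces. By Hall's theorem we can choose a $k$-bad edge in each disc in such a way that the $n$ interfaces are distinct. Sum (\ref{distinct}) over the at most $(4bR_k^2)^n$ possible choices, and use $4bR_k^{2-4a}\le R_k^{-3a}$.
\end{proof}

Let $U_k$ be the set of vertices $x$ which are joined to a vertex at distance at least $R_k$ by a path of bad edges of levels $\le k$.

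\begin{Lemma}
\label{L:U}
$U_k$ is $(R_k^{-a},R_k^{6/5})$-sparse for every $k\ge0$.
\end{Lemma}

\begin{proof}
Put $R=R_k$ and let $x\in U_k$. Take the path to be self-avoiding, and stop it when it first reaches a vertex at distance at least $R$. It then lies in $\disc(x,2R)$. If $k=0$, the path has at least $R\ge b\ell_1$ edges, all $0$-bad. So $U_0\subseteq W_0$, and Lemma \ref{L:hall} applies.

Now let $k\ge1$ and $x\notin W_k$. The path has fewer than $bR^{1/4}$ edges of level $k$. Deleting them leaves fewer than $bR^{1/4}+1$ pieces, whose diameters sum to at least $R-bR^{1/4}$. So some piece has diameter at least $R^{2/3}$. Since $R^{2/3}\ge2R_{k-1}$, every vertex of this piece is in $U_{k-1}$. This proves
\[
U_k\subseteq W_k\cup U_{k-1}^{[R]} .
\]
By induction and Lemmas \ref{L:renorm}, \ref{L:hall} and \ref{L:sparse}(i), the right side is $(2R^{-3a/2},5R)$-sparse, which is enough.
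\end{proof}

\subsection{Completing the proof of Proposition \ref{P:fast}}

Consider a circuit of bad edges surrounding $\origin$. If its diameter is in $[2R_k,2R_{k+1})$ then it lies in $\disc(\origin,2R_{k+1})$. Either its edges all have level $\le k$, and then its vertices are in $U_k$, or for some $l>k$ there is an $l$-bad edge in $\disc(\origin,2R_l)$. By Lemma \ref{L:U} and the case $n=1$ of (\ref{distinct}), the probability that such a circuit exists with diameter at least $2R_j$ is at most
\begin{equation}
\sum_{k\ge j}\big(4bR_k^{4-a}+4bR_k^{2-4a}\big)\le 2R_j^{-a/2}.
\label{circuit}
\end{equation}
For $j=0$ this bound covers circuits of every diameter, because a circuit of diameter less than $2R_0$ also has an $l$-bad edge in $\disc(\origin,2R_l)$ for some $l\ge0$.

Call a cell \emph{free} if a chain of adjacent cells of the $N$-process leads from it, without crossing a bad edge, to a cell not contained in $\disc(\origin,N)$. Suppose $0\le\rho\le N$ and no cell meeting $\disc(\origin,\rho)$ is free. Take the union of all cells that can be reached from those cells without crossing a bad edge. This set contains $\disc(\origin,\rho)$ in its interior, and its boundary consists of bad edges. So a circuit of bad edges surrounds $\disc(\origin,\rho)$. By (\ref{circuit}),
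\begin{itemize}
\item the cell containing $\origin$ is free with probability at least $1-2R_0^{-a/2}\ge1-e^{-a}$;
\item if $N\ge 2R_j$, some cell meeting $\disc(\origin,2R_j)$ is free with probability at least $1-2R_j^{-a/2}$.
\end{itemize}

Let $n$ be the least integer with $\ell_n>bs^2$. We claim that if a free cell meets $\disc(\origin,\rho)$ and $N\ge\rho+s$, then its empire $A$ at time $t_n$ has diameter $>s$. This is clear if $A$ contains the whole chain. Otherwise the chain leaves $A$ across an edge which is not bad, and by (\ref{good}) $A$ has an interface of length $>bs^2$. An empire of diameter at most $s$ has at most $bs^2$ edges, so the claim follows.

It remains to check that $t_n\le C_1aI(s)$. For $k\ge1$ we have $\ell_k=R_k^{1/8}$, and so
\[
\int_{\sqrt{\ell_k}}^{\ell_k}\frac{du}{u\phi(u)}\ge\frac{\log R_k}{16\,\phi(\ell_k)} .
\]
For $1\le k<n$ these intervals of integration are non-overlapping and lie in $[1,bs^2]$. Hence $t_n\le4a(16+\log R_0)I(bs^2)$. Monotonicity of $\phi$ gives $I(bs^2)\le2(1+\log b)I(s)$. This proves (i). Taking $a=12$ and $\rho=2R_j$ with $j$ large proves (ii). \qed

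\section{Growth during one short step}
\label{sec:step}

In this section rates are at most $1$. We will apply the result to truncations of the $N$-process, which need not be Markov by themselves, so we allow some extra generality. Let $(\Pi_t)$ be a process of partitions of a finite set of cells into connected \emph{blocks}. Call it \emph{slow} if $\Pi_t$ is a function of the state $\omega_t$ of a finite Markov chain, and
\begin{quote}
each jump of $\omega_t$ either leaves the partition unchanged or merges two adjacent blocks; and from each state, the jumps which merge a given pair have total rate at most $1$.
\end{quote}
Fix $q\ge1$. For a continuous $f:\Reals^2\to[0,\infty)$ write $\osc(f,A)=\max_Af-\min_Af$ and
\[
\Phi_t(f)=\sum_{A\in\Pi_t}\osc(f,A)^q .
\]

\begin{Proposition}
\label{P:step}
Let $K=2^{q+1}$. There exists $\delta=\delta(q)>0$ with the following property. Let a slow process start from any fixed state. Let $f_1,\dots,f_n$ be such that no block of $\Pi_0$ meets more than one of the sets $\{f_i>0\}$. Then
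\[
\Ex\prod_{i=1}^n\Phi_\delta(f_i)\le K^n\prod_{i=1}^n\Phi_0(f_i).
\]
\end{Proposition}

The point is that $\delta$ and $K$ do not depend on the shapes of the blocks or on how many neighbors they have. The adjacency graph of the blocks is a minor of the dual graph of the tiling, so it is planar. We regard it as a simple graph.

\subsection{Comparison with site percolation}
\label{sec:capitals}

\begin{Lemma}
\label{L:capital}
A slow process can be constructed together with a marking of the blocks of $\Pi_0$, independently with probability $p=1-e^{-5\delta}$, so that each block of $\Pi_\delta$ contains at most one unmarked block of $\Pi_0$.
\end{Lemma}

\begin{proof}
A finite simple planar graph has a vertex of degree at most $5$. Removing such vertices in turn gives an orientation with all out-degrees at most $5$. For each state $\omega$, fix such an orientation of the adjacency graph, and give the edges out of each block distinct labels from $\{1,\dots,5\}$.

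Give each block of $\Pi_0$ five independent rate-$1$ Poisson clocks. Every current block has a \emph{capital}, which is one of the initial blocks inside it. Write $Q$ for the transition rates of $(\omega_t)$, and run the chain as follows.
\begin{quote}
Suppose the $i$'th clock of the capital of $A$ rings in state $\omega$, and an edge labeled $i$ leads from $A$ to $B$. Jump to $\omega'$ with probability $Q(\omega,\omega')$, for each $\omega'$ in which $A$ and $B$ have merged, and otherwise stay put. The merged block inherits the capital of $B$.
\end{quote}
These probabilities sum to at most $1$. Jumps which do not change the partition are driven by separate clocks. This construction gives $(\omega_t)$ the correct rates.

Mark an initial block if one of its clocks rings during $[0,\delta]$. An unmarked block is still a capital at time $\delta$, and each block of $\Pi_\delta$ has only one capital.
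\end{proof}

\subsection{Percolation on a circle packing}
\label{sec:packing}

Koebe's theorem \cite{koebe} says that every finite simple planar graph is the tangency graph of a family of closed discs in the plane with disjoint interiors. In this subsection and the next we fix such a graph, identify its vertices with the discs, and mark them independently with probability $p$. The discs have no relation to the Euclidean positions of the blocks.

Let $G(x,\rho)$ be the event that the union of the marked discs of radius $\le\rho$ contains a curve joining the circles of radii $\rho$ and $2\rho$ about $x$. It depends only on the marks of discs contained in $\disc(x,4\rho)$.

\begin{Lemma}
\label{L:cross}
If $p\le10^{-8}$ then $\Pr(G(x,\rho))\le3200p$ for all $x$ and $\rho$.
\end{Lemma}

\begin{proof}
Let $g(\rho)=\sup_x\Pr(G(x,\rho))$. Choose $32$ points on the inner circle and $63$ on the outer circle, so that each point of either circle is within $\rho/10$ of a chosen point on that circle. At most $1600$ discs of radius $>\rho/10$ fit in $\disc(x,4\rho)$. If none of them is marked and $G(x,\rho)$ occurs, then $G(x_1,\rho/10)$ and $G(x_2,\rho/10)$ both occur, for some chosen inner point $x_1$ and outer point $x_2$. These two events are independent, because $\|x_1-x_2\|\ge\rho$. So
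\[
g(\rho)\le1600p+2016\,g(\rho/10)^2 .
\]
We have $g(\rho)=0$ for small $\rho$, and $2016(3200p)^2\le1600p$. The result follows by induction.
\end{proof}

Order the vertices by increasing radius, breaking ties arbitrarily, and write $\prec$ for this order. For a vertex $u$, let $\CC(u)$ be the component of $u$ in the subgraph induced by $u$ and the marked vertices $\prec u$. Let $F(u)$ be the set of vertices $\succ u$ which are adjacent to $\CC(u)$.

\begin{Lemma}
\label{L:F}
There are absolute constants $p_0>0$ and $1<\theta\le2$ such that $\Ex\,\theta^{|F(u)|}\le2$ for all $u$ and all $p\le p_0$.
\end{Lemma}

\begin{proof}
Scale and translate so that $u=\disc(\origin,1)$. Let $\Gamma$ be the set of $z\in\mathbb Z^2$ such that the closed unit square centered at $z$ meets a disc of $\CC(u)$. Then $\Gamma$ contains $\origin$, and is connected when diagonal steps are allowed.

Each disc of $F(u)$ has radius at least $1$ and meets the square of some $z\in\Gamma$. It therefore contains a unit disc lying in $\disc(z,3)$. Comparing areas gives $|F(u)|\le9|\Gamma|$.

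If $z\in\Gamma$ and $\|z\|>3$ then $G(z,1)$ occurs. To see this, follow a curve in $\CC(u)$ from the square of $z$ towards $u$, which lies outside $\disc(z,2)$.

If $|\Gamma|\ge n$ then $\Gamma$ has a connected subset of size $n$ containing $\origin$. There are at most $64^n$ such sets. For $n\ge100$, each has at least $n/162$ points of norm $>3$ in a single residue class modulo $9\mathbb Z^2$, and the events $G(z,1)$ for these points are independent. So for a small absolute $p_0$ and all $p\le p_0$,
\[
\Pr(|\Gamma|\ge n)\le64^n(3200p)^{n/162}\le e^{-n},\qquad n\ge100 .
\]
Now take $\theta$ close enough to $1$.
\end{proof}

\subsection{Depth and the length of marked paths}
\label{sec:depth}

A marked path may use discs of many different sizes. To control it, define
\[
\depth(v)=|\{u:\ u\text{ is marked and }v\in\CC(u)\}| .
\]
Unmarked vertices have depth $0$, and marked vertices have depth at least $1$.

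\begin{Lemma}
\label{L:depth}
Let $y\ge1$. If $p\le\min(p_0,\frac{\theta-1}{2y})$ then $\Ex\,y^{\depth(v)}\le2$ for every $v$.
\end{Lemma}

\begin{proof}
List the vertices $\succeq v$ as $v=u_0\prec u_1\prec\dots\prec u_n$. Let $J_i$ be the component of $v$ among the marked vertices $\preceq u_i$, with $J_i=\emptyset$ if $v$ is unmarked. Let $E_i$ be the set of vertices $\succ u_i$ adjacent to $J_i$. Put $J_{-1}=\emptyset$ and $E_{-1}=\{v\}$. Let $d_i$ count the indices $0\le l\le i$ for which $u_l$ is marked and belongs to $E_{l-1}$. Then $d_n=\depth(v)$.

We show that $y^{d_i}\theta^{|E_i|}$, $-1\le i\le n$, is a supermartingale for the filtration generated by $(J_i)$. If $u_i\notin E_{i-1}$, nothing changes at step $i$. So suppose $u_i\in E_{i-1}$. The past has revealed only the marks of $J_{i-1}$ and of its outside neighbors $\prec u_i$, and those neighbors are unmarked. There are two cases.

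With probability $1-p$ the vertex $u_i$ is unmarked. Then $d_i=d_{i-1}$ and $|E_i|=|E_{i-1}|-1$.

With probability $p$ it is marked. Then $d_i=d_{i-1}+1$ and $J_i=J_{i-1}\cup\CC'$, where $\CC'$ is the component of $u_i$ among $u_i$ and the marked unrevealed vertices $\prec u_i$. The set $\CC'$ is stochastically dominated by an independent copy of $\CC(u_i)$. So $|E_i|-|E_{i-1}|+1$ is stochastically dominated by $|F(u_i)|$.

By Lemma \ref{L:F}, the process is multiplied in conditional mean by at most $\theta^{-1}(1-p+2py)\le1$. Its initial value is $\theta\le2$.
\end{proof}

\begin{Lemma}
\label{L:path}
Let $P$ be a self-avoiding path with at most one unmarked vertex. For any weights $w(v)\ge0$,
\[
\Big(\sum_{v\in P}w(v)\Big)^q\le2^q\sum_{v\in P}w(v)^q\,4^{q\depth(v)} .
\]
\end{Lemma}

\begin{proof}
First consider a path of marked vertices, all of depth at least $d$. We show by induction on its length that $\sum_v4^{-\depth(v)}\le2\cdot4^{-d}$. Let $u$ be its largest vertex and let $v$ be any other vertex of the path. Every $\CC(u')$ which contains $u$ contains the whole path. Also $\CC(v)$ contains $v$ but not $u$. So $\depth(v)\ge\depth(u)+1\ge d+1$. Removing $u$ leaves at most two paths, and the sum is at most $4^{-d}+2\cdot2\cdot4^{-d-1}=2\cdot4^{-d}$.

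Applying this with $d=1$ on each side of the unmarked vertex, if there is one, gives $\sum_{v\in P}4^{-\depth(v)}\le2$. Hence $\sum_{v\in P}w(v)\le2\max_{v\in P}w(v)4^{\depth(v)}$, and the lemma follows.
\end{proof}

\subsection{Completing the proof of Proposition \ref{P:step}}

Choose $\delta$ so that $p=1-e^{-5\delta}$ satisfies the condition of Lemma \ref{L:depth} with $y=4^q$, and use the marks of Lemma \ref{L:capital}. Let $\mathcal A_i$ be the set of blocks of $\Pi_0$ which meet $\{f_i>0\}$. Take a circle packing of the adjacency graph induced on $\mathcal A_i$, and write $\depth_i$ for depth in that graph.

Consider a block $A'$ of $\Pi_\delta$ on which $f_i$ is not constant. Inside $A'$, take a self-avoiding path of initial blocks which starts at one where $f_i$ attains $\max_{A'}f_i$, and ends at the first one where $f_i$ attains $\min_{A'}f_i$.

This path lies in $\mathcal A_i$. Indeed $f_i>0$ throughout every block before the last, and the last block either touches its predecessor or contains the maximum. Consecutive blocks intersect, so $\osc(f_i,A')$ is at most the sum of $\osc(f_i,A)$ along the path. The path has at most one unmarked block, and the paths for different $A'$ have no block in common. So Lemma \ref{L:path} gives
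\[
\Phi_\delta(f_i)\le2^q\sum_{A\in\mathcal A_i}\osc(f_i,A)^q\,4^{q\depth_i(A)} .
\]
By Lemma \ref{L:depth} the right side has mean at most $K\Phi_0(f_i)$. The right sides for different $i$ are independent, because the sets $\mathcal A_i$ are disjoint. \qed

\section{Proof of the main theorems}
\label{sec:main}

From now on $q=120$, so that $K$ and $\delta$ are absolute constants. The remaining work is to prove the counterpart of Proposition \ref{P:fast}.

\begin{Proposition}
\label{P:slow}
Under the hypotheses of Theorem \ref{T:growth}(b), every $N$-process satisfies $\Pr(T(s)<cI(s))\le Cs^{-6}$ for all $s\ge1$.
\end{Proposition}

\subsection{Sudden growth is sparse}
\label{sec:surge}

Observe a slow process at multiples of $\delta$, and write $\Pi[i]=\Pi_{i\delta}$. Fix $R\ge R_0$ and an integer $n\le R^{1/10}$, and put $h=\lfloor\log R/\log K\rfloor$. Let $M_i(x)$ be the largest diameter of a block of $\Pi[i]$ meeting $\disc(x,R)$. It is nondecreasing in $i$. Say there is a \emph{surge} at a vertex $x$ if
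\begin{quote}
for some $0\le i<j\le n$ with $j-i\le h$, we have $M_i(x)<R^{2/3}$ and $M_{j-1}(x)<R$, and $x$ lies in a block of $\Pi[j]$ of diameter at least $R$.
\end{quote}

\begin{Lemma}
\label{L:surge}
The set of vertices with a surge is $(R^{-36},5R)$-sparse.
\end{Lemma}

\begin{proof}
Let $S$ be a finite set of vertices at mutual distances $>5R$. For each $x\in S$ fix an admissible pair $(i_x,j_x)$, and let $f_x(z)=(R/2-\|z-x\|)^+$. If $M_i(x)<R^{2/3}$ then
\[
\Phi_{i\delta}(f_x)\le\mu:=bR^{2+2q/3}.
\]
Define $Z_x(l)=\mu$ for $l<i_x$. For $i_x\le l\le j_x$ define
\[
Z_x(l)=K^{-(l-i_x)}\,\Phi_{l\delta}(f_x)\;
\mathbf 1\big\{M_{i_x}(x)<R^{2/3},\ M_{l'}(x)<R\text{ for }i_x\le l'<l\big\},
\]
and keep $Z_x$ constant after step $j_x$. Note that $Z_x(i_x)\le\mu$.

We claim that $\prod_{x\in S}Z_x(l)$ is a supermartingale. From step $l$ to step $l+1$, the factor $Z_x$ can increase only if $i_x\le l<j_x$ and the indicator in $Z_x(l+1)$ equals $1$. The set of such $x$ is known at step $l$. Each of them has $M_l(x)<R$, so no block of $\Pi[l]$ meets two of their discs $\disc(x,R)$. Applying Proposition \ref{P:step} to their functions $f_x$ proves the claim.

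If a surge occurs at $x$ with the pair $(i_x,j_x)$, then some block of $\Pi[j_x]$ has $\osc(f_x,\cdot)=R/2$. So $Z_x(n)\ge K^{-h}(R/2)^q\ge R^{-1}(R/2)^q$. Use Markov's inequality and sum over the choices of pairs. The probability of a surge at every point of $S$ is at most
\[
\big(n^2\mu R\,(R/2)^{-q}\big)^{|S|}\le\big(2^qb\,R^{1/5+3-40}\big)^{|S|}\le R^{-36|S|}. \qedhere
\]
\end{proof}

\subsection{The truncated processes}
\label{sec:trunc}

Assume the hypotheses of Theorem \ref{T:growth}(b) and consider the $N$-process. Any two empires that ever appear are either nested or have no cell in common. So for each $k\ge0$ we can define a partition $\Pi^k_t$ as follows.
\begin{quote}
Among the empires of diameter $<R_{k+1}$ that have appeared by time $t$, take the maximal ones as blocks.
\end{quote}
The $N$-process and $\Pi^k$ together form a finite Markov chain. The partition $\Pi^k$ changes only when two of its blocks merge into an empire of diameter $<R_{k+1}$. Such an empire has area at most $R_{k+1}^2=R_k^4$. By (\ref{upper}), each such merger has rate at most
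\[
\phi_k:=\phi(R_k^4).
\]
So $\Pi^k$ becomes a slow process after a linear time change, and one step corresponds to real time $\delta_k:=\delta/\phi_k$. Write $\Pi^k[i]=\Pi^k_{i\delta_k}$.

We now set a schedule, unrelated to that of section \ref{sec:bad}. Put $t_{-1}=0$ and
\[
h_k=\lfloor\log R_k/\log K\rfloor,\qquad n_k=\lfloor t_{k-1}/\delta_k\rfloor+h_k,\qquad t_k=n_k\delta_k .
\]
Then
\begin{equation}
0<(h_k-1)\delta_k\le t_k-t_{k-1}\le h_k\delta_k .
\label{increments}
\end{equation}
The growth condition on $\phi$ gives
\[
n_k\le\frac{\phi_k}{\phi(1)}\sum_{i\le k}h_i\le 2R_k^{2/25}\log R_k\le R_k^{1/10}.
\]
So Lemma \ref{L:surge} applies to $\Pi^k$, with $R=R_k$ and $n=n_k$.

Let $V_k$ be the set of vertices which, at some time $\le t_k$, lie in an empire whose diameter is in $[R_k,R_{k+1})$.

\begin{Lemma}
\label{L:V}
$V_k$ is $(R_k^{-12},R_k^{6/5})$-sparse for every $k\ge0$.
\end{Lemma}

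\begin{proof}
Put $R=R_k$, and let $M_i$ and surges refer to $\Pi^k$. Let $x\in V_k$. We first trace the large empire at $x$ back to a place where one arose with no other nearby. Precisely, we find a vertex $y$ with $\|y-x\|\le2Rn_k$ and a step $1\le j\le n_k$ such that
\begin{equation}
\text{$y$ lies in a block of $\Pi^k[j]$ of diameter $\ge R$, \ and \ $M_{j-1}(y)<R$.}
\label{source}
\end{equation}
The pair $(x,n_k)$ has the first property. Suppose $(y,j)$ has the first property but not the second. Then some vertex $y'$ within $R+1$ of $y$ lies in a block of $\Pi^k[j-1]$ of diameter $\ge R$, and we pass to $(y',j-1)$. Since $M_0\le1$ everywhere, this procedure stops at a pair satisfying (\ref{source}).

Let $i=\min(j-1,\,n_k-h_k)$. Then $1\le j-i\le h_k$ and $i\delta_k\le t_{k-1}$. If $M_i(y)<R^{2/3}$, there is a surge at $y$. This is always the case for $k=0$, when $i=0$.

Otherwise $k\ge1$, and by (\ref{source}) some block $A$ of $\Pi^k[i]$ meets $\disc(y,R)$ and has diameter in $[R^{2/3},R)$. So $A\subseteq\disc(y,2R)$. Moreover $A$ was an empire at some time $\le t_{k-1}$, and its diameter is in $[R_{k-1},R_k)$. So all its vertices are in $V_{k-1}$. Two vertices realizing its diameter are joined by a path of edges in $A$, and hence $y\in V_{k-1}^{[R]}$.

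We have shown that every point of $V_k$ is within $2R^{11/10}$ of the set
\[
\{\text{vertices with a surge}\}\cup V_{k-1}^{[R]},
\]
where the second term is absent for $k=0$. By induction and Lemmas \ref{L:surge}, \ref{L:renorm} (with $a=12$) and \ref{L:sparse}(i), this set is $(2R^{-18},5R)$-sparse. By Lemma \ref{L:sparse}(ii) with $n=1$, the set $V_k$ is $(8bR^{11/5-18},\,5R+4R^{11/10})$-sparse. This implies the assertion.
\end{proof}

\paragraph{Proof of Proposition \ref{P:slow}.}
By (\ref{increments}), $t_k\ge c\sum_{i\le k}(\log R_i)/\phi_i$. On the other hand
\[
\int_{R_i^4}^{R_{i+1}^4}\frac{du}{u\phi(u)}\le\frac{4\log R_i}{\phi_i},
\qquad
I(R_0^4)\le\frac{1+4\log R_0}{\phi(1)}\le\frac{C\log R_0}{\phi_0},
\]
where the last step uses the growth condition. So $t_k\ge cI(R_{k+1}^4)$.

We may assume $s\ge R_0$, say $R_k\le s<R_{k+1}$. Let $x$ be a vertex of the cell containing $\origin$. If $T(s)<cI(s)$ then $T(s)<t_k$. In that case the empire of $\origin$ at time $t_k$ has diameter in $[R_l,R_{l+1})$ for some finite $l\ge k$. Since $t_l\ge t_k$, we have $x\in V_l$. By Lemma \ref{L:V}, the probability of this is at most
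\[
\sum_{l\ge k}R_l^{-12}\le2R_k^{-12}\le2s^{-6},
\]
as required. \qed

\subsection{Completing the proofs}

\paragraph{Proof of Theorem \ref{T:growth}.}
The time $T(s)$ is the minimum of $\max_e\tau_e$ over trees of adjacent cells which contain the cell of $\origin$ and have diameter in $(s,s+1]$. Here $e$ ranges over the edges crossed by the tree. So $T(s)$ is a continuous function of finitely many $\tau_e$. The events $\{T(s)>t\}$ and $\{T(s)<t\}$ are therefore open, and the bounds in Propositions \ref{P:fast}(i) and \ref{P:slow} pass to every limit process.

Proposition \ref{P:fast}(ii) passes to the limit in the same way. Suppose $I(\infty)<\infty$ and let $s\to\infty$. Only finitely many cells meet $\disc(\origin,\rho)$, so with probability at least $1-\eta$ one of them is in an infinite empire at time $12C_1I(\infty)$. Since $\eta$ is arbitrary, this completes (a).

For (b), let $t<cI(\infty)$. If the empire of $\origin$ is infinite at time $t$, then $T(s)<cI(s)$ for all large $s$. This has probability zero. The origin could have been placed in any of the countably many cells without changing $c$, so $H\ge cI(\infty)$ a.s. \qed

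\paragraph{Proof of Theorem \ref{T:test}.}
For $u\ge1$ put
\[
\phi_-(u)=\phi\big(m^{-1}(u/b)^{1/m}\big),\qquad \phi_+(u)=\phi\big(m(2u)^m\big).
\]
A change of variable shows that the integrals for $\phi_-$, $\phi$ and $\phi_+$ converge or diverge together. In case (a), inequality (\ref{size}) and the bound $L\ge1/b$ give (\ref{lower}) for $\phi_-$, and we apply Theorem \ref{T:growth}(a).

In case (b), inequality (\ref{size}) gives (\ref{upper}) for $\phi_+$. Since $\phi_+(u)=u^{o(1)}$, the maximum of $\phi_+$ and a large enough constant satisfies the growth condition of Theorem \ref{T:growth}(b). Its integral still diverges, so $H=\infty$ a.s. \qed

\paragraph{Proof of Corollary \ref{C:examples}.}
The criteria for hegemony in (i) and (ii) are cases of Theorem \ref{T:test}; for negative exponents, note that $\sigma$ is bounded below. The quantitative statements come from Theorem \ref{T:growth}, applied to the functions in the last proof. In (i), $\phi_+$ itself satisfies the growth condition when $\alpha\le1/(50m)$, and $I(\infty)$ has order $1/\alpha$ for both $\phi_-$ and $\phi_+$.

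In (iii), monotonicity puts $\kappa(x,y)$ between $\kappa(1,1)\min(x,y)^\gamma$ and $\kappa(1,1)\max(x,y)^\gamma$. If $\gamma>0$, Theorem \ref{T:test}(a) applies with $\sigma$ the smaller area. If $\gamma\le0$ the rates are bounded, and Theorem \ref{T:test}(b) applies. \qed

\section{Discussion}

\subsection{Why is a growth condition needed?}
\label{sec:jumps}

We sketch an example in which the integral diverges and yet $H=0$. Take $\lambda=\phi(\area(A\cup B))$, where $\phi\ge1$ is a step function with jumps at points $u_1<u_2<\cdots$ chosen inductively.

Given $u_j$, consider many widely separated chains of cells, each of area at least $u_j$. Until an empire of area $\ge u_j$ meets one of them, mergers along different chains are distinct transitions of rate at least $1$. So there is a radius $D_j\ge j$, not depending on $\phi$, such that with probability at least $1-1/j$ an empire of area $\ge u_j$ meets $\disc(\origin,D_j)$ at time $1/j$. This empire absorbs each neighbor at rate at least $\phi(u_j)$. Choose $\phi(u_j)$ so large that, with probability at least $1-1/j$, it covers the whole disc by time $2/j$. Then hold $\phi$ constant until $u_{j+1}=u_j\exp(\phi(u_j))$. Each plateau contributes $1$ to the integral.

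The exponent $1/50$ in Theorem \ref{T:growth}(b) is an artifact of the proof. Heuristically, a round empire of radius $r$ which absorbs single cells at rate $\area^\alpha$ expands at speed $r^{2\alpha}$. This suggests that such runaway growth begins at $\alpha=1/2$.

\subsection{Cases not covered}

Our upper and lower bounds on the rates must be compatible, in the sense of giving comparable functions $I$. The theorems do not decide rates which are bounded for empires of equal size but grow polynomially with the ratio of sizes. An example is $(\area A/\area B)^\nu+(\area B/\area A)^\nu$ with $\nu>0$. This is why Corollary \ref{C:examples}(iii) assumes monotonicity.

The Poisson--Voronoi tiling does not have the bounded geometry we assumed, although we expect the same test to hold for it. We have also not shown that the limit of the $N$-processes is unique.

\subsection{Sharper asymptotics}

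For $\lambda=L^\alpha$ on the square grid we have shown that $\alpha H$ stays between two positive constants as $\alpha\downarrow0$. Does it converge? Similarly, does $T(s)/I(s)$ converge when $I(\infty)=\infty$?

For slowly varying $\phi$, the rates are nearly constant over many scales. So one might guess that, after the time change given by (\ref{ode}), all these processes share one self-similar limit for their large empires. Such a limit would be a second example to set beside the self-similar process of \cite{aldous}. Theorem \ref{T:growth} gives the right time scale for this question, but our methods do not give convergence.

\end{document}
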